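\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newenvironment{remark}{\medskip\noindent\textbf{Remark.}\ }{\medskip}

\newcommand{\tb}{\overline{\vartheta}}
\newcommand{\tm}{\overline{\vartheta}{}^{-}}
\newcommand{\tp}{\overline{\vartheta}{}^{+}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Hedetniemi's identity fails\\ for Szegedy's variant of the Lov\'asz number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hedetniemi's identity for a graph parameter says that its value on the
categorical product $G\times H$ is the smaller of its values on $G$ and $H$.
It is known to hold for the Lov\'asz number of the complement, for Schrijver's
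variant of it, and for the fractional chromatic number. We show that it fails
for Szegedy's variant $\tp$, the rigid vector chromatic number, which lies
between the Lov\'asz number and the fractional chromatic number.

We also determine the extent of the failure, up to a factor of about two:
for every $t\geq4$,
\[
  \sqrt t\ \leq\ \inf\bigl\{\tp(G\times H):\ \tp(G)\geq t,\ \tp(H)\geq t\bigr\}\ \leq\ 2\sqrt t+2 .
\]
The examples are Cayley graphs of abelian groups. They also show that Zhang's
formula for the independence number of a product of vertex-transitive graphs
does not extend to Schrijver's bound, even up to a constant factor.
\end{abstract}

\section{Chromatic number of a product and its relaxations}
\label{sec:intro}

All graphs below are finite and simple. The \emph{categorical product}
$G\times H$ has vertex set $V(G)\times V(H)$, and
\[
  (g,h)(g',h')\in E(G\times H)\quad\text{iff}\quad gg'\in E(G)\ \text{ and }\ hh'\in E(H).
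\]
Both coordinate projections are graph homomorphisms. Hence every graph
parameter $\varphi$ that is monotone under homomorphisms obeys
\begin{equation}
  \label{eq:hed}
  \varphi(G\times H)\leq\min\{\varphi(G),\varphi(H)\}.
\end{equation}
We say that $\varphi$ satisfies \emph{Hedetniemi's identity} if
(\ref{eq:hed}) is always an equality. This is evident for the clique number
$\omega$. Hedetniemi \cite{Hedetniemi} conjectured it in 1966 for the chromatic
number $\chi$, and Shitov \cite{Shitov} found counterexamples in 2019.

Between $\omega$ and $\chi$ lie three classical semidefinite relaxations. Let
$J$ denote the all-ones matrix, and write $X\succeq Y$ if $X-Y$ is positive
semidefinite. With $Z$ ranging over real symmetric matrices indexed by $V(G)$,
put
\begin{align}
  \label{eq:minus}
  \tm(G)&=\min t\ \text{ s.t. } Z\succeq J,\ Z_{vv}=t\ \forall v,\ Z_{vw}\leq0\ \forall vw\in E(G),\\
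  \label{eq:zero}
  \tb(G)&=\min t\ \text{ s.t. } Z\succeq J,\ Z_{vv}=t\ \forall v,\ Z_{vw}=0\ \forall vw\in E(G),\\
  \label{eq:plus}
  \tp(G)&=\min t\ \text{ s.t. } Z\succeq J,\ Z_{vv}=t\ \forall v,\ Z_{vw}=0\ \forall vw\in E(G),\
          Z_{vw}\geq0\ \forall v,w.
\end{align}
These are the values on the complement $\overline G$ of Schrijver's number
$\vartheta^-$ \cite{Schrijver,MRR}, the Lov\'asz number $\vartheta$
\cite{Lovasz} and Szegedy's number $\vartheta^+$ \cite{Szegedy}; the
formulations used here are collected in \cite{ADRSW}. For $t>1$, the matrix
$(Z-J)/(t-1)$ is the Gram matrix of a family of unit vectors, and the three
parameters are also called the \emph{vector}, \emph{strict vector} and
\emph{rigid vector chromatic number} \cite{KMS,Charikar}. They are monotone
under homomorphisms, and together with the fractional chromatic number
$\chi_f$ they form the chain
\begin{equation}
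  \label{eq:chain}
  \omega(G)\leq\tm(G)\leq\tb(G)\leq\tp(G)\leq\chi_f(G)\leq\chi(G).
\end{equation}

Zhu \cite{Zhu} proved Hedetniemi's identity for $\chi_f$. Godsil, Roberson,
\v S\'amal and Severini \cite{GRSS} proved it for the Lov\'asz number: for all
graphs $G$ and $H$,
\begin{equation}
  \label{eq:GRSS}
  \tb(G\times H)=\min\{\tb(G),\tb(H)\}.
\end{equation}
The case of $\tm$ was settled, again positively, by Godsil, Roberson, Rooney,
\v S\'amal and Varvitsiotis \cite{GRRSV}. Outside the chain, Zeiss
\cite{Zeiss} recently disproved the identity for the Shannon OR-capacity.

To our knowledge, $\tp$ is the one member of (\ref{eq:chain}) for which the
question has remained undecided. The arguments for $\tb$ and $\tm$ rest on
tensor products of dual solutions. A dual solution for $\tp$ has to be
non-positive on non-edges, and tensor products do not preserve this condition.
Indeed, $\vartheta^+$ is known not to be multiplicative under the disjunctive
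product \cite{CMRSSW}.

\medskip
We prove that the identity is false for $\tp$, although it holds for both of
its neighbours in (\ref{eq:chain}). Section~\ref{sec:ancilla} constructs
auxiliary graphs $H$ with $\tp(H)$ at least about $m^2$. In
Section~\ref{sec:product} we show that multiplying them by a graph of bounded
$\tm$ brings the value down to $O(m)$. Section~\ref{sec:main} derives the
counterexamples, and shows that nothing worse than a square root can occur.
Section~\ref{sec:independence} restates the result in terms of independence
numbers, and Section~\ref{sec:discussion} lists what remains open.

\section{Auxiliary graphs with large Szegedy number}
\label{sec:ancilla}

We look for graphs on which the condition $Z_{vw}\geq0$ is expensive to meet,
although a cheap solution of (\ref{eq:zero}) violates it only by an arbitrarily
small amount.

\begin{defn}
\label{def:H}
Let $3\leq m<n<q$ be integers, with $q$ prime. For $p=(\alpha,\beta)\in\FF_q^2$
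and $1\leq i\leq n$, write $p_i=\alpha+i\beta\in\FF_q$. The graph $H_{m,n,q}$
has vertex set $\ZZ_m^n\times\FF_q^2$. Two vertices $(x,p)$ and $(x',p')$ are
adjacent iff $p\neq p'$ and there is an index $i$ such that
\[
  p_i=p'_i,\qquad x_i=x'_i,\qquad x_j\neq x'_j\ \text{ for all } j\neq i.
\]
\end{defn}

Adjacency depends only on the difference of the two vertices, so $H_{m,n,q}$ is
a Cayley graph. Moreover, since $1,\ldots,n$ are distinct modulo $q$,
\begin{equation}
  \label{eq:lines}
  \text{if } p\neq p', \text{ then } p_i=p'_i \text{ for at most one index } i.
\end{equation}

\begin{lem}
\label{lem:H}
For all parameters as in Definition~\ref{def:H},
\[
  \tp(H_{m,n,q})\geq\frac{m^2}{1+mn/q}.
\]
\end{lem}

\begin{proof}
Let $t=\tp(H_{m,n,q})$. By Lemma~\ref{lem:fourier} in the appendix, there is a
function
\[
  f(z,p)=\sum_{\xi,\psi}c_{\xi,\psi}\,\xi(z)\psi(p)
\]
with $0\leq f\leq t$ that vanishes on the neighbours of $(0,0)$. Here $\xi$ and
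$\psi$ run over the characters of $\ZZ_m^n$ and $\FF_q^2$. The coefficients are
non-negative and sum to $t$, and the coefficient $c_0$ of the trivial character
is at least $1$.

Each $L_i=\{p\in\FF_q^2:p_i=0\}$ is a subgroup of order $q$. For a function $h$
on $\ZZ_m^n\times\FF_q^2$, define
\begin{align*}
  a_i(h)&=\text{the mean of } h(z,p) \text{ over } p\in L_i
          \text{ and } z \text{ with } z_i=0,\ z_j\neq0\ \forall j\neq i,\\
  b(h)&=\text{the mean of } h(z,p) \text{ over } p\in\FF_q^2
          \text{ and } z \text{ with } z_j\neq0\ \forall j,
\end{align*}
and consider the linear functional
\[
  \Phi(h)=\frac1{m+1}\sum_{i=1}^n a_i(h)-\Bigl(\frac n{m+1}-1\Bigr)b(h).
\]
Every pair $(z,p)$ occurring in $a_i$ with $p\neq0$ is a neighbour of $(0,0)$,
so $a_i(f)\leq t/q$. Furthermore $b(f)\geq0$ and $n\geq m+1$. Therefore
\begin{equation}
  \label{eq:Phi-upper}
  \Phi(f)\leq\frac{nt}{(m+1)q}.
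\end{equation}

On the trivial character, $\Phi$ takes the value $1$. We claim that on every
other character,
\begin{equation}
  \label{eq:claim}
  \Phi(\xi\psi)\geq-\theta,\qquad\text{where }\theta=\frac1{m^2-1}.
\end{equation}
Put $r=1/(m-1)$. A non-trivial character of $\ZZ_m$ has mean $-r$ over the
non-zero elements. Let $w$ be the number of non-trivial components of
$\xi=(\xi_1,\ldots,\xi_n)$, and let $w_i$ be the number of them outside
position $i$. Then
\[
  a_i(\xi\psi)=\begin{cases}(-r)^{w_i}&\text{if $\psi$ is trivial on } L_i,\\0&\text{otherwise,}\end{cases}
  \qquad
  b(\xi\psi)=\begin{cases}(-r)^{w}&\text{if $\psi$ is trivial,}\\0&\text{otherwise.}\end{cases}
\]

Suppose first that $\psi$ is non-trivial. Any two of the subgroups $L_i$
generate $\FF_q^2$, so $\psi$ is trivial on at most one of them. As $(-r)^{w_i}\geq-r$, we
get $\Phi(\xi\psi)\geq-r/(m+1)=-\theta$.

Now suppose that $\psi$ is trivial and $w\geq1$. Using $1+1/r=m$,
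\begin{align*}
  \Phi(\xi)&=\frac{(n-w)(-r)^w+w(-r)^{w-1}}{m+1}-\Bigl(\frac n{m+1}-1\Bigr)(-r)^w\\
           &=(-r)^w\Bigl(1-\frac{wm}{m+1}\Bigr).
\end{align*}
This equals $-\theta$ for $w=1$ and for $w=2$, and it is positive for odd
$w\geq3$. For even $w=k+1\geq4$ it equals $-\theta\,(km-1)/(m-1)^k$, so we need
$km-1\leq(m-1)^k$ for $k\geq3$. At $k=3$ the right side exceeds the left by
$m^2(m-3)\geq0$. Increasing $k$ by one at least doubles the right side and at
most doubles the left. This proves (\ref{eq:claim}).

Summing over the characters, we obtain
\[
  \Phi(f)\geq c_0-\theta(t-c_0)\geq1-\theta(t-1)=\frac{m^2-t}{m^2-1}.
\]
Comparison with (\ref{eq:Phi-upper}) gives $m^2-t\leq(m-1)nt/q$, and the lemma
follows.
\end{proof}

\begin{remark}
The Lov\'asz number of these graphs is much smaller. Let $A$ be the matrix
whose entry at $\bigl((x,p),(x',p')\bigr)$ counts the indices $i$ with
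$x_i=x'_i$. The $0/1$ matrix of an equivalence relation with $m$ classes is
$\succeq J/m$, by the Cauchy--Schwarz inequality. Thus
\begin{equation}
  \label{eq:A}
  A\succeq\frac nm\,J .
\end{equation}
As $A$ equals $1$ on edges, $(A-J)/(n/m-1)$ is feasible for (\ref{eq:zero}). As
$n\to\infty$, its diagonal tends to $m$ and its negative entries tend to $0$.
By Lemma~\ref{lem:H}, for large $q$ these small negative entries cannot be
removed without raising the diagonal to about $m^2$.
\end{remark}

\section{Products with the auxiliary graphs}
\label{sec:product}

In a product, the negative entries can be removed with the help of the other
factor. The cost of doing so is governed by that factor's vector chromatic
number $\tm$, however large its value of $\tp$ may be.

\begin{theo}
\label{thm:product}
For every graph $G$ with at least one edge, every integer $m\geq3$ and every
$\eps>0$, there is a Cayley graph $H$ of an abelian group such that
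\[
  \tp(H)\geq m^2-\eps
  \qquad\text{and}\qquad
  \tp(G\times H)\leq2m\bigl(\tm(G)-1\bigr)+\eps .
\]
\end{theo}

\begin{proof}
Let $N=|V(G)|$ and $\lambda=\tm(G)-1$. As $G$ has an edge, $\lambda\geq1$. We
show that $H=H_{m,n,q}$ satisfies
\begin{equation}
  \label{eq:product}
  \tp(G\times H)\leq2m\lambda+\frac{m\lambda N}{n}
\end{equation}
for all admissible $n$ and $q$. The theorem then follows from
Lemma~\ref{lem:H}, by choosing first $n$ and then $q$ sufficiently large.

We need two matrices indexed by $V(G)$. Subtracting $J$ from an optimal solution
of (\ref{eq:minus}) gives a matrix $T\succeq0$ with diagonal $\lambda$ and with
$T_{gg'}\leq-1$ on edges. In particular, $|T_{gg'}|\leq\lambda$ for all $g,g'$.
Define
\[
  Y_{gg'}=\begin{cases}
    -1-T_{gg'}&\text{if } gg'\in E(G),\\
    \lambda N&\text{if } g=g',\\
    \lambda&\text{otherwise.}
  \end{cases}
\]
The off-diagonal entries of $Y$ lie in $[0,\lambda]$, so $Y$ is diagonally
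dominant and $Y\succeq0$. Moreover,
\begin{equation}
  \label{eq:Y}
  Y_{gg'}\geq0\quad\text{and}\quad1+T_{gg'}+Y_{gg'}\geq0\qquad\text{for all } g,g',
\end{equation}
and the second inequality is an equality on the edges of $G$.

We also need three matrices indexed by $V(H)$. For $h=(x,p)$ and $h'=(x',p')$,
let
\[
  A_{hh'}=\bigl|\{i:x_i=x'_i\}\bigr|,\qquad
  B_{hh'}=\bigl|\{i:x_i=x'_i,\ p_i=p'_i\}\bigr|,\qquad
  C_{hh'}=\begin{cases}1&\text{if } p=p',\\0&\text{if } p\neq p'.\end{cases}
\]
Each is a sum of $0/1$ matrices of equivalence relations, hence positive
semidefinite. We claim that
\[
  Z=\frac mn\bigl(J\otimes A+T\otimes B+Y\otimes J\bigr)+(\lambda-1)m\;J\otimes C
\]
is feasible in (\ref{eq:plus}) for $G\times H$.

All four summands are positive semidefinite, and by (\ref{eq:A}) the first one
alone is $\succeq J\otimes J$. Every diagonal entry of $Z$ equals
\[
  \frac mn\,(n+\lambda n+\lambda N)+(\lambda-1)m=2m\lambda+\frac{m\lambda N}{n}.
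\]
On an edge of $G\times H$ we have $A_{hh'}=B_{hh'}=1$ and $C_{hh'}=0$, so the
entry of $Z$ is $\frac mn(1+T_{gg'}+Y_{gg'})=0$.

It remains to check that the entry of $Z$ at an arbitrary pair
$\bigl((g,h),(g',h')\bigr)$ is non-negative. If $p=p'$, then
$B_{hh'}=A_{hh'}\leq n$ and $C_{hh'}=1$. Since $Y_{gg'}\geq0$, the entry is at
least
\[
  \frac mn\,(1+T_{gg'})A_{hh'}+(\lambda-1)m\ \geq\ \frac mn\,(1-\lambda)n+(\lambda-1)m=0 .
\]
If $p\neq p'$, then $C_{hh'}=0$, and $B_{hh'}\in\{0,1\}$ by (\ref{eq:lines}).
When $B_{hh'}=0$, the entry is $\frac mn(A_{hh'}+Y_{gg'})\geq0$. When
$B_{hh'}=1$, we have $A_{hh'}\geq1$, and the entry is at least
$\frac mn(1+T_{gg'}+Y_{gg'})\geq0$ by (\ref{eq:Y}). This proves
(\ref{eq:product}).
\end{proof}

\section{Counterexamples and the square-root law}
\label{sec:main}

To contradict Hedetniemi's identity, we apply Theorem~\ref{thm:product} to a
graph with small $\tm$ and large $\tp$. It is known that $\tm$ and $\tb$ can be
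far apart; see Balla \cite{Balla}. We include a short proof of the qualitative
form needed here, in which $\tm$ is close to $2$.

\begin{lem}
\label{lem:borsuk}
Fix $\lambda>1$, and let $G_d$ be the graph on $\{\pm1\}^d$ in which $x$ and $y$
are adjacent iff $\langle x,y\rangle\leq-d/\lambda$. Then
$\tm(G_d)\leq1+\lambda$ for all $d$, while $\tb(G_d)\to\infty$ as $d\to\infty$.
\end{lem}

\begin{proof}
The matrix $Z_{xy}=1+\lambda\langle x,y\rangle/d$ is feasible for
(\ref{eq:minus}), which proves the first claim.

Suppose that $\tb(G_d)\leq K$ for infinitely many $d$. The graph $G_d$ is a
Cayley graph of the multiplicative group $\{\pm1\}^d$. For each such $d$,
Lemma~\ref{lem:fourier} therefore gives a function
\[
  f_d(z)=\sum_{S\subseteq\{1,\ldots,d\}}c_S\prod_{i\in S}z_i,
  \qquad c_S\geq0,\quad c_\emptyset\geq1,\quad\sum_Sc_S\leq K,
\]
that vanishes whenever $\sum_iz_i\leq-d/\lambda$. The polynomials
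$F_d(\rho)=\sum_Sc_S\,\rho^{|S|}$ are bounded by $K$ on the complex unit disc,
and $F_d(0)\geq1$.

For real $\rho\in(-1,1)$, the value $F_d(\rho)$ is the expectation of $f_d(z)$
when the $z_i$ are independent signs of mean $\rho$. As $|f_d|\leq K$, the law
of large numbers gives $F_d(\rho)\to0$ for every $\rho\in(-1,-1/\lambda)$. By
Montel's theorem, a subsequence of the $F_d$ converges locally uniformly to a
holomorphic function on the open disc. The limit vanishes on an interval, hence
everywhere. This contradicts $F_d(0)\geq1$.
\end{proof}

We can now prove the main result. In analogy with the function of Poljak and
R\"odl \cite{PR} for the chromatic number, put
\[
  P(t)=\inf\bigl\{\tp(G\times H):\ \tp(G)\geq t,\ \tp(H)\geq t\bigr\}.
\]
Hedetniemi's identity for $\tp$ would imply $P(t)\geq t$.

\begin{theo}
\label{thm:main}
For every integer $m\geq3$ and every $\eps>0$, there are Cayley graphs $G$ and
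$H$ of abelian groups with
\begin{equation}
  \label{eq:main}
  \min\{\tp(G),\tp(H)\}\geq m^2-\eps
  \qquad\text{and}\qquad
  \tp(G\times H)\leq2m+\eps .
\end{equation}
In particular, $\tp$ does not satisfy Hedetniemi's identity. Moreover, for all
real $t\geq4$,
\[
  \sqrt t\leq P(t)\leq2\sqrt t+2 .
\]
\end{theo}

\begin{proof}
Apply Lemma~\ref{lem:borsuk} with $\lambda=1+\eps/(4m)$, and take $G=G_d$ with
$d$ so large that $\tp(G)\geq\tb(G)\geq m^2$. Theorem~\ref{thm:product}, with
$\eps/2$ in place of $\eps$, provides a graph $H$ with $\tp(H)\geq m^2-\eps$ and
\[
  \tp(G\times H)\leq2m\lambda+\eps/2=2m+\eps .
\]
This is (\ref{eq:main}).

Given $t\geq4$, choose $m=\lfloor\sqrt t\rfloor+1$, so that $m\geq3$ and
$m^2>t$. Letting $\eps\to0$ in (\ref{eq:main}) yields
$P(t)\leq2m\leq2\sqrt t+2$.

For the lower bound we use the standard device of squaring a solution entrywise.
Let $Z=J+M$, with $M\succeq0$, be optimal in (\ref{eq:zero}) for a graph $F$.
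Its entrywise square $Z\circ Z=J+2M+M\circ M$ is $\succeq J$ by the Schur
product theorem. It has non-negative entries and vanishes on the edges of $F$.
Hence $\tp(F)\leq\tb(F)^2$. Combining this with (\ref{eq:chain}) and
(\ref{eq:GRSS}), we find for all graphs $G$ and $H$ that
\[
  \tp(G\times H)\geq\tb(G\times H)=\min\{\tb(G),\tb(H)\}\geq\sqrt{\min\{\tp(G),\tp(H)\}}.
  \qedhere
\]
\end{proof}

\begin{remark}
Already $m=3$ gives two graphs with $\tp>8$ whose product has $\tp<7$. Also,
$d$ can be increased freely in the proof. The factor $G$ in (\ref{eq:main}) can
thus be given an arbitrarily large value of $\tb$, without affecting the bound
on the product.
\end{remark}

\section{The same failure for bounds on the independence number}
\label{sec:independence}

For vertex-transitive graphs, Zhang \cite{Zhang} determined the independence
number $\alpha$ of a categorical product:
\begin{equation}
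  \label{eq:zhang}
  \frac{\alpha(G\times H)}{|V(G\times H)|}
  =\max\Bigl\{\frac{\alpha(G)}{|V(G)|},\ \frac{\alpha(H)}{|V(H)|}\Bigr\}.
\end{equation}
Recall the upper bounds $\alpha(F)\leq\vartheta^-(F)\leq\vartheta(F)$, where
$\vartheta^-(F)=\tm(\overline F)$ and $\vartheta(F)=\tb(\overline F)$. Every
vertex-transitive graph $F$ satisfies
\begin{equation}
  \label{eq:duality}
  \vartheta(F)\,\tb(F)=|V(F)|=\vartheta^-(F)\,\tp(F).
\end{equation}
The first equality is due to Lov\'asz \cite{Lovasz} and the second to Szegedy
\cite{Szegedy}; see also \cite{ADRSW}. By (\ref{eq:GRSS}) and the first
equality, (\ref{eq:zhang}) stays true with $\vartheta$ in place of $\alpha$. It
does not stay true for the intermediate bound $\vartheta^-$.

\begin{cor}
For every $t\geq4$ there are vertex-transitive graphs $G$ and $H$ with
\[
  \max\Bigl\{\frac{\vartheta^-(G)}{|V(G)|},\ \frac{\vartheta^-(H)}{|V(H)|}\Bigr\}\leq\frac1t
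  \qquad\text{but}\qquad
  \frac{\vartheta^-(G\times H)}{|V(G\times H)|}\geq\frac1{2\sqrt t+3}.
\]
\end{cor}

\begin{proof}
Take the graphs of (\ref{eq:main}) with $m=\lfloor\sqrt t\rfloor+1$ and
$\eps=\min\{1,m^2-t\}$. They and their product are Cayley graphs, so
(\ref{eq:duality}) applies to all three.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Hedetniemi's identity is now decided for every parameter in the chain
(\ref{eq:chain}). It holds for $\omega$, $\tm$, $\tb$ and $\chi_f$, and it fails
for $\tp$ and $\chi$. For $\tp$, the smallest possible value on a product has
the order of the square root of the smaller value on the factors.

The two factors in our examples play different roles. The graph $G$ separates
$\tm$ from $\tb$, and the graph $H$ separates $\tb$ from $\tp$. A gap of the
second kind is unavoidable: if $\tb=\tp$ on both factors, then
(\ref{eq:GRSS}) forces equality in (\ref{eq:hed}) for $\tp$.

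We have not determined the constant in Theorem~\ref{thm:main}. Does
$P(t)/\sqrt t$ converge, and if so, to which number in $[1,2]$? We also do not
know whether the identity can fail at values arbitrarily close to $2$. Finally,
our graphs are very large, since the word length $n$ is chosen in proportion to
the number of vertices of $G$. It would be useful to have a counterexample small
enough for direct computation.

\appendix
\section{The semidefinite programmes on Cayley graphs}

We record the usual reduction of (\ref{eq:zero}) and (\ref{eq:plus}) to linear
programmes, which goes back to Delsarte \cite{Delsarte} and Schrijver
\cite{Schrijver}.

\begin{lem}
\label{lem:fourier}
Let $F$ be a Cayley graph of a finite abelian group $\Gamma$, and let
$t=\tb(F)$ or $t=\tp(F)$. Then there is a real function
$f=\sum_\gamma c_\gamma\gamma$ on $\Gamma$, where $\gamma$ runs over the
characters, with the following properties:
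\begin{enumerate}
\item all $c_\gamma$ are non-negative, they sum to $t$, and the coefficient of
      the trivial character is at least $1$;
\item $|f|\leq t$, and $f$ vanishes on the neighbours of $0$;
\item in the case $t=\tp(F)$, also $f\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be an optimal solution. Translations are automorphisms of $F$, and the
constraints are convex. So the average of $Z$ over all translations is again
optimal, and it has the form $\bigl(f(u-v)\bigr)_{u,v}$ for a real even function
$f$ with $f(0)=t$.

Expand $f=\sum_\gamma c_\gamma\gamma$. Each character $\gamma$ is an eigenvector
of the averaged matrix, with eigenvalue $|\Gamma|c_\gamma$. It is also an
eigenvector of $J$, with eigenvalue $|\Gamma|$ if $\gamma$ is trivial and $0$
otherwise. The constraint $\succeq J$ together with $f(0)=t$ thus gives the
first property, and hence $|f|\leq t$. The remaining assertions are the
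entrywise constraints of (\ref{eq:zero}) and (\ref{eq:plus}).
\end{proof}

\end{document}
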